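\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\EE}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\MM}{\mathbf M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\sP}{\mathscr P}
\newcommand{\fP}{\mathfrak P}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\Lip}{\operatorname{Lip}}
\renewcommand{\Re}{\operatorname{Re}}
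\renewcommand{\Im}{\operatorname{Im}}

\title[Uniform in time averaging for SPDEs]
{On uniform in time averaging for stochastic PDEs without a mixing assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang and Kuksin proved that the Krylov--Bogolyubov averaging for stochastic CGL equations is uniform in time if the effective equation is mixing. We show that the mixing follows from the a priori bounds whenever no eigenfunction of the unperturbed operator is orthogonal to all forced modes. This condition is sharp, and for a generic potential every non-zero force satisfies it. We also treat damped Schr\"odinger equations and nonlinear wave equations.
\end{abstract}

\maketitle

\section{Introduction}

Let a linear Hamiltonian PDE with discrete spectrum be perturbed by a nonlinearity of size $\e$ and a white noise of size $\sqrt\e$. On times of order $\e^{-1}$ its solutions, written in the interaction representation, are close in law to solutions of an \emph{effective equation}, which keeps only the resonant part of the perturbation \cite{Kuk,KM,HKM}. For complex Ginzburg--Landau (CGL) equations Huang and Kuksin \cite[Theorem~2.7]{HK} extended this approximation to all times under two hypotheses: the moments of solutions are bounded uniformly in time and in $\e$, and the effective equation is mixing. They conjectured that for a wide class of equations the first hypothesis implies the second, at least if all modes are forced. In finite dimension this is known; see \cite{HK2}, and \cite{Dym,GKL} for related results. For PDEs the mixing has been checked for particular nonlinearities; see \cite{Kuk}, \cite[Section~4.3]{KM} and \cite[Section~2.1]{HK}.

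We prove the conjecture for all CGL equations covered by their theorem, and we determine exactly which forces make the second hypothesis redundant. These are the forces for which no eigenfunction of the unperturbed operator is orthogonal to all forced modes (Theorems~\ref{t_main} and~\ref{t_conv}). For a generic potential one complex Brownian motion is enough. For dissipative equations only finitely many eigenfunctions matter, and the original equation is itself mixing when $\e$ is small. Sections~\ref{s_2}--\ref{s_4} contain these results. Section~\ref{s_nls} deals with equations without viscosity, where we need an extra condition on the nonlinearity. In Section~\ref{s_nlw} we remove the mixing hypothesis from the theorem of \cite{HK} on wave equations. We do not obtain rates of convergence.

Two known ideas enter the proof. One is to bring two solutions together by a finite-dimensional feedback and to absorb the feedback in the noise by Girsanov's theorem \cite{KS,GMR,KuS}. The other is to deduce mixing from equicontinuity at one accessible point \cite{LS,GLLL}. The first is usually combined with energy estimates along trajectories, which our hypotheses do not provide. We use instead the pointwise and maximal ergodic theorems along one stationary solution. They require exactly the moment which is assumed in \cite{HK}.

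\medskip
\noindent{\it Notation}. We write $\cD(\xi)$ for the law of $\xi$, $\lan f,\mu\ran$ for $\int f\,d\mu$, and $\MM_t\,g(t)$ for $\lim_{T\to\infty}T^{-1}\int_0^Tg(t)\,dt$. The dual-Lipschitz distance $\|\mu_1-\mu_2\|_L^*$ is the supremum of $|\lan f,\mu_1\ran-\lan f,\mu_2\ran|$ over $f$ with $\sup|f|+\Lip f\le1$. A map $F$ between Banach spaces $X$ and $Y$ belongs to $\Lip_m(X,Y)$ if, for some $C_F\ge1$ and all $r$, its norm and its Lipschitz constant on the ball of radius $r$ are at most $C_F(1+r)^m$. Solutions are understood in the mild sense and are continuous in time. An equation with solutions $x(\tau;v)$, $x(0;v)=v$, is called \emph{mixing} if it has a stationary measure $\mu$ such that
\[
\lim_{\tau\to\infty}\ \sup_{|v|\le M}\|\cD(x(\tau;v))-\mu\|_L^*=0\qquad\forall\,M>0.
\]
Such a measure is unique. This is the property required in \cite[Assumption~2.6]{HK}.

\section{CGL: the setting and main results}\label{s_2}

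Let $T^D$ be a rectangular torus, $V>0$ a smooth function on it, and $A=-\Delta+V$. We give the complex Sobolev space $H^s$ the norm $|u|_s=\|A^{s/2}u\|_{L^2}$. Let $\{\mathbf e_l\}$ be the real trigonometric basis, $-\Delta\mathbf e_l=\kappa_l\mathbf e_l$, $\kappa_1=0$. In the slow time $\tau=\e t$ the equation is
\begin{equation}\label{cgl}
\dot u+i\e^{-1}Au=\Delta u+\sP(u)+\sum_{l\ge1}b_l\dot\beta_l(\tau)\mathbf e_l,\qquad 0<\e\le1 .
\end{equation}
The $\beta_l$ are independent standard complex Brownian motions, and the real numbers $b_l$ decay faster than any power of $l$. In \cite{HK} the nonlinearity is a smooth function of $(\nabla u,u)$. We allow any mapping with the following properties.

\begin{assumption}\label{a1}
For some $s\in\R$ and $m\in\mathbb N$,
\begin{enumerate}
\item $\sP\in\Lip_m(H^s,H^{s-1})$;
\item for all $\e$ and $v\in H^s$ the solution $u^\e(\tau;v)$ of \eqref{cgl} is global, and
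\begin{equation}\label{mom}
\EE\sup_{\theta\le\tau\le\theta+1}|u^\e(\tau;v)|_s^{2m}\le C_*(|v|_s)\qquad\forall\,\theta\ge0,
\end{equation}
with a non-decreasing function $C_*$ independent of $\e$.
\end{enumerate}
\end{assumption}

This is \cite[Assumption~2.2]{HK}, imposed for one value of $s$ only. We call the equation \emph{dissipative with constant} $\cE\ge1$ if for each $M$ there is $T_M$, independent of $\e$, such that $\EE|u^\e(\tau;v)|_s^{2m}\le\cE$ for $\tau\ge T_M$ and $|v|_s\le M$.

Put $\Phi_t=e^{itA}$ and $P(u)=Vu+\sP(u)$, so that $\Delta u+\sP(u)=-Au+P(u)$. The interaction representation of a solution is $a^\e(\tau;v)=\Phi_{\tau/\e}u^\e(\tau;v)$. Write the force in \eqref{cgl} as $G\dot W$, where $W=(\beta_l)$ and $G:\ell^2\to H^s$. The effective equation is
\begin{equation}\label{eff}
\dot a=-Aa+R(a)+\bar Q^{1/2}\dot W,
\end{equation}
where now $W$ is a cylindrical Wiener process in $H^s$ and
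\begin{equation}\label{RQ}
R(a)=\MM_t\,\Phi_tP(\Phi_{-t}a),\qquad \bar Q=\MM_t\,\Phi_tGG^*\Phi_{-t}.
\end{equation}
In an eigenbasis of $A$ this is the effective equation of \cite{HKM,HK}. Its solutions are denoted by $a^0(\tau;v)$.

\begin{definition}
For $N\le\infty$, condition $(\mathrm H_N)$ holds if no eigenfunction of $A$ with eigenvalue $\le N$ is orthogonal, in the complex space $L^2$, to all the $\mathbf e_l$ with $b_l\ne0$.
\end{definition}

Condition $(\mathrm H_\infty)$ is the Fattorini--Hautus test of linear control theory. It certainly holds if all $b_l$ are non-zero. Here is our main result; distances between measures are taken in $H^s$.

\begin{theorem}\label{t_main}
Let Assumption~\ref{a1} hold.

1) If $(\mathrm H_\infty)$ is satisfied, then equation \eqref{eff} is mixing, with some stationary measure $\mu^0$, and for every $M>0$
\begin{equation}\label{unif}
\lim_{\e\to0}\ \sup_{|v|_s\le M}\ \sup_{\tau\ge0}\big\|\cD(a^\e(\tau;v))-\cD(a^0(\tau;v))\big\|_L^*=0 .
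\end{equation}

2) If \eqref{cgl} is dissipative with constant $\cE$, the same is true under condition $(\mathrm H_N)$ with $N=2^{11}11^{2m}C_P^2\,\cE$. Moreover, in this case \eqref{cgl} is mixing for all sufficiently small $\e$, and its stationary measures $\mu^\e$ converge weakly to $\mu^0$ as $\e\to0$.
\end{theorem}

In contrast with \cite[Theorem~2.7]{HK}, the initial data in \eqref{unif} need not be smoother than the space in which the laws converge.

Let $\{\varphi_k\}$ be an orthonormal eigenbasis, $A\varphi_k=\lambda_k\varphi_k$. The actions of a function $u$ are $I_k(u)=\frac12|\int u\bar\varphi_k\,dx|^2$. The map $I=(I_k)$ is invariant under $\Phi_t$, and it is Lipschitz on balls of $H^s$ with values in the $\ell^1$-space with weights $\lambda_k^s$. So \eqref{unif} and the moment bounds give the following.

\begin{corollary}
Under the hypotheses of either part of Theorem~\ref{t_main}, the dual-Lipschitz distance between $\cD\big(I(u^\e(\tau;v))\big)$ and $\cD\big(I(a^0(\tau;v))\big)$ tends to zero with $\e$, uniformly in $\tau\ge0$ and $|v|_s\le M$.
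\end{corollary}

The condition on the force cannot be weakened.

\begin{theorem}\label{t_conv}
Suppose that $V$ and $(b_l)$ violate $(\mathrm H_\infty)$. Then there is a globally Lipschitz (non-local) mapping $\sP$, satisfying Assumption~\ref{a1} for all $s$ and $m$, such that \eqref{eff} is not mixing and \eqref{unif} fails for $v=0$. For a suitable choice of the eigenbasis the uniform convergence of actions fails as well.
\end{theorem}

Thus, for a given potential and force, the averaging is uniform in time for all nonlinearities obeying Assumption~\ref{a1} \emph{if and only if} $(\mathrm H_\infty)$ holds. Typically it does hold.

\begin{proposition}\label{p_gen}
There is a residual subset of $\{V\in C^\infty(T^D):V>0\}$ such that, for $V$ in this subset, $(\mathrm H_\infty)$ holds for every non-zero sequence $(b_l)$.
\end{proposition}

\subsection{Examples}

\begin{example}\label{e_cubic}
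Let $D\le3$ and $\sP(u)=-u-i\rho|u|^2u$, $\rho\ge0$. Then $\sP\in\Lip_3(H^1,L^2)$. The Hamiltonian part of \eqref{cgl} preserves
\[
\cH=1+\tfrac12|u|_1^2+\tfrac{\e\rho}4\|u\|_{L^4}^4+K\|u\|_{L^2}^2 .
\]
We have $\Re\int Au\,\Delta\bar u\le C\|u\|_{L^2}^2$ and $\Re\int|u|^2u\,\Delta\bar u\le0$. So for large $K$ It\^o's formula gives $d\cH\le(C-\cH)\,d\tau+dM$ with $d\lan M\ran\le C\cH^{3/2}d\tau$, uniformly in $\e$. Applying it to powers of $\cH$ and using the Burkholder--Davis--Gundy inequality, we get \eqref{mom} and the dissipativity with $s=1$, $m=3$. Hence for a generic $V$ all the assertions of Theorem~\ref{t_main} hold for every non-zero force, for instance for the space-independent force $\dot\beta_1(\tau)$.
\end{example}

\begin{example}
A single missing mode can destroy \eqref{unif} even for a local nonlinearity. Take $V=1$, $\sP(u)=\bar u/2$, $b_1=0$ and $b_l\ne0$ for $l\ge2$. The equations for the coefficients $u_l=x_l+iy_l$ in the basis $\{\mathbf e_l\}$ are linear and decoupled. Without the noise, the form $q_l=x_l^2+y_l^2+\e(1+\kappa_l)^{-1}x_ly_l$ satisfies $\dot q_l=-2\kappa_lq_l$. Since $\kappa_l>0$ for the forced modes, Assumption~\ref{a1} holds.

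Let $v=\mathbf e_1$. Then $a^0_1\equiv1$, while $u_1^\e$ is periodic with frequency $\omega=(\e^{-2}-1/4)^{1/2}$. At the times $2\pi n/\omega$ we have $a_1^\e=e^{2\pi in\vartheta}$, where $\vartheta=(1-\e^2/4)^{-1/2}\in(1,5/4)$. For a suitable $n$ this number has non-positive real part, so \eqref{unif} fails.
\end{example}

\section{Proof of Theorem \ref{t_main}}\label{s_3}

We give the argument for an abstract equation, which will also be used in Sections~\ref{s_nls} and~\ref{s_nlw}. Let $H$ be a separable complex Hilbert space, regarded as a real one, with scalar product $\lan\cdot,\cdot\ran$ and norm $|\cdot|$. Let $\Lambda$ be a positive self-adjoint complex-linear operator with compact inverse. We denote by $H_r$ the space with the norm $|v|_{(r)}=|\Lambda^{r/2}v|$, by $\pi_\lambda$ the eigenprojections of $\Lambda$, and put $\Pi_N=\sum_{\lambda\le N}\pi_\lambda$, $\Phi_t=e^{it\Lambda}$. For $\nu\in\{0,1\}$ and $0<\e\le\e_*$ consider the equation
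\begin{equation}\label{abs}
\dot u+i\e^{-1}\Lambda u=-\nu\Lambda u+P(u)+G\dot W .
\end{equation}
Here $W$ is a cylindrical Wiener process in a real Hilbert space, and $G$ is a real-linear Hilbert--Schmidt operator from that space to $H$. We assume:

\smallskip\noindent
(A1) $P\in\Lip_m(H,H_{-\nu})$, and the solutions $u^\e(\tau;v)$ are global and satisfy \eqref{mom} in the norm of $H$.
\smallskip

Define $a^\e$, $R$ and $\bar Q$ as before. The group $\Phi_t$ lies in the infinite-dimensional torus of rotations of the eigenspaces, which is compact and acts continuously on every $H_r$. So the two functions averaged in \eqref{RQ} are almost periodic, with values in $H_{-\nu}$ and in the trace class respectively. In particular they have compact orbit closures, and their means exist. Clearly $R\in\Lip_m(H,H_{-\nu})$ with the constant $C_P$, and both $R$ and $\bar Q$ commute with $\Phi_t$. The effective equation is
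\begin{equation}\label{abseff}
\dot a=-\nu\Lambda a+R(a)+\bar Q^{1/2}\dot W .
\end{equation}
As $\pi_\lambda=2\MM_t\cos(\lambda t)\Phi_t$, the operator $\bar Q$ commutes with each $\pi_\lambda$. For an eigenvector $\varphi$,
\[
\lan\bar Q\varphi,\varphi\ran=\tfrac12\big(|G^*\varphi|^2+|G^*(i\varphi)|^2\big).
\]
So for \eqref{cgl} condition $(\mathrm H_N)$ says that $\bar Q$ is injective on $\Pi_NH$. We take this as the meaning of $(\mathrm H_N)$ for \eqref{abs}.

If $\nu=1$, we call every bounded set $K\subset H$ \emph{admissible}. If $\nu=0$, we call $K$ admissible if it is compact and the laws of $u^\e(\tau;v)$, with $v\in K$, $\tau\ge0$, $\e\le\e_*$, form a tight family. The remaining hypotheses are:

\smallskip\noindent
(A2) The set $\{0\}$ is admissible.

\smallskip\noindent
(A3) For $N\ge1$ there are $c_N,\delta_N>0$, with $\delta_N\to0$ as $N\to\infty$, such that for $x\in H$ and $w\in H_\nu$
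\[
\lan R(x+w)-R(x),w\ran-\nu|w|_{(1)}^2-N|\Pi_Nw|^2\le c_N\big(\delta_N(1+|x|+|w|)^{2m}-1\big)|w|^2 .
\]
(For $\nu=0$ the second term on the left is absent.)
\smallskip

Put $\delta_*(\cE)=(64\cdot11^{2m}\cE)^{-1}$.

\begin{theorem}\label{t_abs}
Assume {\rm(A1)--(A3)}. Suppose that either $(\mathrm H_\infty)$ holds, or \eqref{abs} is dissipative with constant $\cE$ and $(\mathrm H_N)$ holds for some $N$ with $\delta_N\le\delta_*(\cE)$. Then \eqref{abseff} is mixing, and for every admissible $K$
\begin{equation}\label{unifK}
\lim_{\e\to0}\ \sup_{v\in K}\ \sup_{\tau\ge0}\|\cD(a^\e(\tau;v))-\cD(a^0(\tau;v))\|_L^*=0 .
\end{equation}
\end{theorem}

The proof rests on two lemmas. The first is a version of the averaging theorem of \cite{HKM}. We prove it in Subsection~\ref{ss_fin}, since we need it for \eqref{abs} and without loss of smoothness.

\begin{lemma}\label{l_fin}
Under {\rm(A1)} the solutions of \eqref{abseff} are global and satisfy \eqref{mom}. If \eqref{abs} is dissipative, then so is \eqref{abseff}, with the same constant. Let $K$ be bounded if $\nu=1$, and compact if $\nu=0$. Then for every $T>0$
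\[
\lim_{\e\to0}\ \sup_{v\in K}\ \sup_{0\le\tau\le T}\|\cD(a^\e(\tau;v))-\cD(a^0(\tau;v))\|_L^*=0 .
\]
\end{lemma}

The second lemma is a criterion of mixing for the equation
\begin{equation}\label{gen}
\dot x=-(\nu+i\kappa)\Lambda x+F(x)+\Gamma\dot W,
\end{equation}
where $\kappa\in\R$, $F\in\Lip_m(H,H_{-\nu})$ and $\Gamma$ is Hilbert--Schmidt. Both \eqref{abs} and \eqref{abseff} have this form. We say that \eqref{gen} is \emph{$\delta$-stabilisable} if there are a bounded operator $Z$ from $H$ to the space of the noise, a norm $|\cdot|_*$ with $\frac12|w|\le|w|_*\le2|w|$, and $c>0$, with the following property. For any continuous curve $x(\tau)$ in $H$ and any solution of
\begin{equation}\label{weq}
\dot w=-(\nu+i\kappa)\Lambda w+F(x+w)-F(x)-\Gamma Zw,
\end{equation}
the function $|w|_*^2$ is absolutely continuous and
\begin{equation}\label{stab}
\tfrac d{d\tau}|w|_*^2\le c\big(\delta(1+|x|+|w|)^{2m}-1\big)|w|_*^2 .
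\end{equation}

\begin{lemma}\label{l_mix}
Let the solutions of \eqref{gen} be global and satisfy \eqref{mom}, and let there be a stationary measure with finite $2m$-th moment. Suppose that either

a) the equation is $\delta$-stabilisable for every $\delta>0$, or

b) it is dissipative with constant $\cE$ and $\delta_*(\cE)$-stabilisable.

\noindent Then it is mixing.
\end{lemma}

This is proved in Subsection~\ref{ss_mix}.

\begin{proof}[Proof of Theorem~\ref{t_abs}]
i) \emph{A stationary measure.} We claim that the laws of $a^0(\tau;0)$, $\tau\ge1$, are tight. If $\nu=1$, apply Duhamel's formula on $[\tau-1,\tau]$ and the bound $\|e^{-t\Lambda}\|_{H_{-1}\to H_{1/2}}\le Ct^{-3/4}$. Then $a^0(\tau;0)$ is the sum of a stochastic convolution, whose law does not depend on $\tau$, and of a term whose norm in $H_{1/2}$ is at most $C(1+\sup_{[\tau-1,\tau]}|a^0|)^m$. The claim follows from \eqref{mom}.

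If $\nu=0$, the compact sets provided by (A2) may be enlarged to $\Phi_t$-invariant compact sets. So the laws of $a^\e(\tau;0)$ are tight, and by Lemma~\ref{l_fin} so are their limits.

Solutions depend continuously on the initial data. Hence the Krylov--Bogolyubov construction gives a stationary measure, and by Fatou's lemma its $2m$-th moment is finite.

ii) \emph{Mixing.} Under $(\mathrm H_N)$ take $Z=N\bar Q^{-1/2}\Pi_N$, so that $\Gamma Z=N\Pi_N$. If $\nu=1$, solutions of \eqref{weq} belong locally to $L^2(H_1)\cap H^1(H_{-1})$, so the energy identity is valid. By (A3) we get \eqref{stab} with $|\cdot|_*=|\cdot|$, $c=2c_N$ and $\delta=\delta_N$. By Lemma~\ref{l_mix}, equation \eqref{abseff} is mixing. The rotations $\Phi_t$ preserve the law of this equation, so they preserve its unique stationary measure $\mu^0$. They are isometries, hence
\begin{equation}\label{rot}
\|\cD(a^\e(\tau;v))-\mu^0\|_L^*=\|\cD(u^\e(\tau;v))-\mu^0\|_L^* .
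\end{equation}

iii) \emph{Uniformity in time.} Fix $\eta>0$. There is a set $K'\supset K$, bounded if $\nu=1$ and compact if $\nu=0$, such that $\PP\{u^\e(\tau;v)\notin K'\}\le\eta$ for all $v\in K$, $\tau$ and $\e$. Choose $T$ such that $\|\cD(a^0(\tau;y))-\mu^0\|_L^*\le\eta$ for $\tau\ge T$ and $y\in K'$. By Lemma~\ref{l_fin}, for small $\e$ the distance between $\cD(a^\e(\tau;y))$ and $\cD(a^0(\tau;y))$ is at most $\eta$ for $\tau\le T$ and $y\in K'$. So by \eqref{rot}
\[
\|\cD(u^\e(T;y))-\mu^0\|_L^*\le2\eta\qquad\forall\,y\in K'.
\]
For $\tau\ge T$ and $v\in K$, the Markov property at time $\tau-T$ now gives $\|\cD(u^\e(\tau;v))-\mu^0\|_L^*\le4\eta$. Using \eqref{rot} again, we see that the double supremum in \eqref{unifK} is at most $5\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_main}]
i) Take $H=H^s$, $\Lambda=A$ and $\nu=1$. Then (A1) and (A2) hold. With $\ell=C_P(1+|x|+|w|)^m$ we have
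\[
\lan R(x+w)-R(x),w\ran\le\tfrac12|w|_{(1)}^2+\tfrac12\ell^2|w|^2,\qquad |w|_{(1)}^2+N|\Pi_Nw|^2\ge N|w|^2 .
\]
So (A3) holds with $c_N=N/2$ and $\delta_N=C_P^2/N$. Theorem~\ref{t_abs} gives part 1) and the first assertion of part 2).

ii) It remains to study \eqref{cgl} for a fixed small $\e$. Let $N$ be as in part 2). The operator $G$ is complex-linear, so $\bar Q=\sum_\lambda\pi_\lambda GG^*\pi_\lambda$. Put
\[
Z=NG^*\bar Q^{-1}\Pi_N,\qquad B=GZ,\qquad B'=B-N\Pi_N .
\]
Then $B'=B'\Pi_N$ and $\pi_\lambda B'\pi_\lambda=0$ for all $\lambda$. We remove this non-resonant part of the feedback by one step of the normal form transformation. The operator
\[
S=\sum_{\lambda'\le N}\ \sum_{\lambda\ne\lambda'}\frac{\pi_\lambda B'\pi_{\lambda'}}{i(\lambda-\lambda')}
\]
is bounded from $H_{-1}$ to $H_2$ and satisfies $i[\Lambda,S]=B'$. So for $J=1+\e S$ we have $J\Lambda=\Lambda J+i\e B'$.

Let $w$ solve \eqref{weq} with $\kappa=\e^{-1}$, $F=P$, $\Gamma=G$, and put $g=P(x+w)-P(x)$. Then $y=Jw$ satisfies
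\[
\dot y=-(1+i\e^{-1})\Lambda y-N\Pi_Ny+Jg+\e B''w,\qquad B''=N\Pi_NS-iB'-SB .
\]
Take $\e$ so small that $\e\|S\|\le\frac12$ in $H$ and in $H_{-1}$, and $8\e\|B''\|\le N$. Then $\frac12|w|\le|y|\le2|w|$ and $|Jg|_{(-1)}\le4\ell|y|$. Therefore
\[
\tfrac12\tfrac d{d\tau}|y|^2\le-\tfrac12|y|_{(1)}^2-N|\Pi_Ny|^2+8\ell^2|y|^2+\tfrac N4|y|^2\le\big(8\ell^2-\tfrac N4\big)|y|^2 .
\]
This is \eqref{stab} with $|w|_*=|Jw|$, $c=N/2$ and $\delta=32C_P^2/N=\delta_*(\cE)$.

A stationary measure with finite $2m$-th moment exists, by the argument of step i) of the previous proof. So \eqref{cgl} is mixing by Lemma~\ref{l_mix}. Letting $\tau\to\infty$ in \eqref{rot} and using \eqref{unif}, we get $\|\mu^\e-\mu^0\|_L^*\to0$.
\end{proof}

\subsection{Proof of Lemma \ref{l_fin}}\label{ss_fin}
Put $P_\theta(a)=\Phi_\theta P(\Phi_{-\theta}a)$. The process $a^\e$ solves
\begin{equation}\label{mild}
a(\tau)=e^{-\nu\tau\Lambda}v+\int_0^\tau e^{-\nu(\tau-t)\Lambda}P_{t/\e}(a(t))\,dt+X(\tau),
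\end{equation}
where $X=X^\e=\int_0^\tau e^{-\nu(\tau-t)\Lambda}\Phi_{t/\e}G\,dW$. For $\e=0$ we read $P_{t/\e}$ as $R$ and $\Phi_{t/\e}G$ as $\bar Q^{1/2}$; then \eqref{mild} is the effective equation. For $t\le T$ we have $\|e^{-\nu t\Lambda}\|_{H_{-\nu}\to H}\le C_Tt^{-1/2}$. So for any continuous $X$ with $X(0)=0$, equation \eqref{mild} has a unique maximal solution, which can cease to exist only by becoming unbounded.

i) We check that $X^\e\to X^0$ in law in $C([0,T];H)$. The finite-dimensional Gaussian martingales $\int_0^\tau\Pi_N\Phi_{t/\e}G\,dW$ are tight by Kolmogorov's criterion, and their covariances converge to $\tau\Pi_N\bar Q\Pi_N$. So they converge in law, and so do their continuous linear images $\Pi_NX^\e$. By the maximal inequality for contraction semigroups \cite{DZ1},
\[
\EE\sup_{\tau\le T}|(1-\Pi_N)X^\e|^2\le C_T\|(1-\Pi_N)G\|_{HS}^2\qquad\forall\,\e\ge0 .
\]
The right-hand side tends to zero as $N\to\infty$, and the convergence follows.

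ii) This step is deterministic. Let $\e_n\ge0$, $\e_n\to0$, and let $X_n\to X$ in $C([0,T];H)$. Let $v_n\to v$, weakly if $\nu=1$ and strongly if $\nu=0$. The curves $y_n(\tau)=e^{-\nu\tau\Lambda}(v_n-v)$ are uniformly bounded and tend to zero for each $\tau>0$, hence in $L^4(0,T;H)$. Suppose that \eqref{mild} with the data $(0,v,X)$ has a solution $a$ on $[0,T]$, and let $a_n$ be the solution with the data $(\e_n,v_n,X_n)$. We claim that
\begin{equation}\label{det}
d_n:=a_n-y_n-a\to0\quad\text{in }C([0,T];H).
\end{equation}

First, the curves
\[
r_n(\tau)=\int_0^\tau e^{-\nu(\tau-t)\Lambda}\big(P_{t/\e_n}(a(t))-R(a(t))\big)\,dt
\]
tend to zero uniformly. Indeed, up to an error which is small uniformly in $n$, we may replace $a$ by a step function with values $a^j$. The curves $\theta\mapsto P_\theta(a^j)-R(a^j)$ are precompact in $H_{-\nu}$, so we may also apply $\Pi_N$ to them. They have zero mean, so the primitives in $t$ of $\Pi_N(P_{t/\e_n}(a^j)-R(a^j))$ tend to zero uniformly on $[0,T]$. It remains to integrate by parts on each step.

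Next, as long as $|d_n|\le1$,
\[
|d_n(\tau)|\le\sup|X_n-X|+\sup|r_n|+C\|y_n\|_{L^4}+C\int_0^\tau(\tau-t)^{-1/2}|d_n(t)|\,dt .
\]
The singular Gronwall inequality \cite[Section~7.1]{Hen} gives \eqref{det}.

iii) Given positive $\e_n\to0$, we use Skorokhod's theorem to realise the convergence $X^{\e_n}\to X^0$ almost surely. Take first $v_n=v$. If the maximal solution $a$ blows up not later than $T$, then \eqref{det}, applied on shorter intervals, shows that $\sup_{[0,T]}|a_n|\to\infty$. By \eqref{mom} and Fatou's lemma this event has probability zero. So $a$ is global, and by Fatou's lemma it inherits \eqref{mom} and the dissipativity.

Finally, any sequence $v_n\in K$ has a subsequence converging as in step ii). Apply \eqref{det} to the solutions $a_n$ with the data $(\e_n,v_n,X^{\e_n})$ and to the solutions $a_n^0$ with the data $(0,v_n,X^0)$. We get $\sup_{[0,T]}|a_n-a_n^0|\to0$ almost surely. This implies the last assertion. \qed

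\subsection{Proof of Lemma \ref{l_mix}}\label{ss_mix}
Let $\fP_\tau(v,\cdot)$ be the transition function of \eqref{gen}. In case a) let $\cE\ge1$ bound the $2m$-th moment of the given stationary measure. In case b) that moment is at most $\cE$, by dissipativity and Fatou's lemma. By the ergodic decomposition there is an ergodic stationary measure $\mu$ with $\int|x|^{2m}d\mu\le\cE$. Denote by $\PP_\mu$ the law of the corresponding stationary solution; this process is ergodic \cite{DZ2}.

Put $r_0=(8\cE)^{1/2m}$. We consider any $r\ge r_0$ in case a), and only $r=r_0$ in case b). For such $r$ we take $Z$, $|\cdot|_*$ and $c$ corresponding to $\delta=\frac18(11r)^{-2m}$; note that $\delta=\delta_*(\cE)$ if $r=r_0$. By Minkowski's inequality,
\begin{equation}\label{Y}
\lan Y,\mu\ran\le\tfrac18,\qquad\text{where }\ Y(x)=\delta(1+9r+|x|)^{2m}.
\end{equation}

i) \emph{The controlled solution.} Let $y,v\in H$ and $\rho\ge0$ satisfy $e^{c\rho/2}|v-y|\le2r$. For $x(\tau)=x(\tau;y)$ define the stopping time
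\[
\zeta_\rho=\inf\Big\{\tau:\int_0^\tau Y(x(t))\,dt>\rho+\tau/2\Big\}.
\]
Let $w$ be the (adapted) solution of \eqref{weq} with $w(0)=v-y$. As long as $\tau\le\zeta_\rho$ and $|w|\le9r$, inequality \eqref{stab} gives
\begin{equation}\label{decay}
|w(\tau)|\le4e^{c\rho/2-c\tau/4}|v-y|\le8r .
\end{equation}
So $w$ exists and satisfies \eqref{decay} up to the time $\zeta_\rho$. For $h=-Zw\,\mathbf 1_{\{\tau\le\zeta_\rho\}}$ we get the deterministic bound
\[
\int_0^\infty|h|^2d\tau\le\beta:=32c^{-1}\|Z\|^2e^{c\rho}|v-y|^2 .
\]

Fix $\tau$. By Girsanov's theorem, $\tilde W=W+\int_0^\cdot h\,dt$ is a Wiener process on $[0,\tau]$ under the equivalent measure $\tilde\PP=\mathcal M\,\PP$, where
\[
\mathcal M=\exp\Big(-\int_0^\tau\lan h,dW\ran-\frac12\int_0^\tau|h|^2dt\Big),\qquad \EE\mathcal M^2\le e^\beta,\quad \EE\mathcal M^{-1}\le e^\beta .
\]
Let $\tilde x$ solve \eqref{gen} with the noise $\tilde W$ and $\tilde x(0)=v$. Under $\tilde\PP$ the law of $\tilde x(\tau)$ is $\fP_\tau(v,\cdot)$. By uniqueness, $\tilde x=x+w$ up to the time $\tau\wedge\zeta_\rho$. Since $\EE|\mathcal M-1|\le(e^\beta-1)^{1/2}$, we obtain
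\begin{equation}\label{G1}
\|\fP_\tau(v,\cdot)-\fP_\tau(y,\cdot)\|_L^*\le(e^\beta-1)^{1/2}+2\PP\{\zeta_\rho<\infty\}+4e^{c\rho/2}|v-y| .
\end{equation}
By the Cauchy--Schwarz inequality, for any Borel set $O$,
\begin{equation}\label{G2}
\fP_\tau(v,O)\ge e^{-\beta}\,\PP\{\tilde x(\tau)\in O\}^2 .
\end{equation}

ii) \emph{A point of equicontinuity.} Take $r=r_0$. By Birkhoff's theorem and \eqref{Y}, for $\mu$-almost every $z$,
\[
\lim_{\tau\to\infty}\frac1\tau\int_0^\tau Y(x(t;z))\,dt\le\frac18\qquad\text{a.s.}
\]
Fix such a point $z$ in the support of $\mu$, and let $O_d=\{v:|v-z|<d\}$. For $y=z$ we have $\PP\{\zeta_\rho<\infty\}\to0$ as $\rho\to\infty$. Choosing in \eqref{G1} first $\rho$ large and then $|v-z|$ small, we find that
\begin{equation}\label{equi}
\omega(d):=\sup_{v\in O_d}\ \sup_{\tau\ge0}\|\fP_\tau(v,\cdot)-\fP_\tau(z,\cdot)\|_L^*\to0\qquad\text{as }d\to0 .
\end{equation}

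iii) \emph{This point is accessible, uniformly on balls.} We claim that for all $r\ge r_0$ and $d>0$ there are $T,p>0$ such that
\begin{equation}\label{acc}
\fP_T(v,O_d)\ge p\qquad\text{if }|v|\le r .
\end{equation}
In case b) it suffices to prove this for $r=r_0$. Indeed, by dissipativity a solution with $|v|\le r$ lies at the time $T_r$ in the ball of radius $r_0$ with probability at least $7/8$.

By the maximal ergodic theorem and \eqref{Y},
\[
\PP_\mu\{\zeta_0<\infty\}=\PP_\mu\Big\{\sup_{\tau>0}\frac1\tau\int_0^\tau Y(x(t))\,dt>\frac12\Big\}\le\frac14 .
\]
Also $\mu\{|y|>r\}\le1/8$. So the event $\mathcal G=\{|x(0)|\le r,\ \zeta_0=\infty\}$ has positive probability. By ergodicity the time averages of $\PP_\mu(\mathcal G\cap\{x(t)\in O_{d/2}\})$ converge to $\PP_\mu(\mathcal G)\mu(O_{d/2})>0$. Hence there are a time $T$ with $8re^{-cT/4}<d/2$ and a point $y$ with $|y|\le r$ such that, for the solution starting at $y$,
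\[
q:=\PP\{\zeta_0\ge T,\ x(T;y)\in O_{d/2}\}>0 .
\]
Apply step i) with this $y$, with $\rho=0$ and with any $|v|\le r$. On the event above $\tilde x(T)\in O_d$, by \eqref{decay}. So \eqref{G2} gives \eqref{acc} with $p=q^2\exp(-128c^{-1}\|Z\|^2r^2)$.

iv) \emph{Conclusion.} Fix $M,\eta>0$ and choose $d$ with $\omega(d)\le\eta$. Let $x$ and $x'$ be independent solutions with initial data $v,v'$ of norm at most $M$. By \eqref{mom} there is $r\ge r_0$, depending only on $M$ and $\eta$, such that $\PP\{|x(\tau)|\vee|x'(\tau)|>r\}\le\eta$ for all $\tau$. Take $T$ and $p$ from \eqref{acc}. Let $\sigma$ be the first integer $j\ge0$ for which both $x(jT)$ and $x'(jT)$ lie in $O_d$. By the Markov property,
\[
\PP\{\sigma=j+1\}\ge p^2\big(\PP\{\sigma>j\}-\eta\big).
\]
Summing over $j<n$ we get $\PP\{\sigma>n\}\le\eta+(np^2)^{-1}$. This is at most $2\eta$ for a suitable $n$. For $\tau\ge nT$ we use the Markov property on each event $\{\sigma=j\}$, $j\le n$, together with \eqref{equi}, and obtain
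\[
\|\fP_\tau(v,\cdot)-\fP_\tau(v',\cdot)\|_L^*\le2\PP\{\sigma>n\}+2\omega(d)\le6\eta .
\]
Thus this distance tends to zero uniformly for $v,v'$ in any ball. Integrating in $v'$ against $\mu$, we see that the equation is mixing. \qed

\section{Proofs of Theorem \ref{t_conv} and Proposition \ref{p_gen}}\label{s_4}

\begin{proof}[Proof of Theorem~\ref{t_conv}]
Let $\varphi$ be a normalised eigenfunction, $A\varphi=\lambda\varphi$, orthogonal to all forced modes. Since $A$ and the $\mathbf e_l$ are real, we may take $\varphi$ real. We include it in the eigenbasis. Let $\chi:\R_+\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put
\[
g(z)=(2\chi(|z|)-1)z+\chi(|z|),\qquad \sP(u)=(\lambda z+g(z))\varphi-Vu,\quad z=\int u\varphi\,dx .
\]
This mapping is globally Lipschitz in every $H^s$. Equation \eqref{cgl} splits. The component of $u$ orthogonal to $\varphi$ is an Ornstein--Uhlenbeck process with the dissipation $-A$, and $z$ solves the deterministic equation
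\[
\dot z=-i\e^{-1}\lambda z+g(z).
\]
As $g(z)=-z$ for $|z|\ge2$, Assumption~\ref{a1} holds for all $s$ and $m$.

Since $\lambda>0$ and $\bar Q\varphi=0$, the $\varphi$-component of the effective equation is $\dot\alpha=(2\chi(|\alpha|)-1)\alpha$. The sets $\{\alpha=0\}$ and $\{|\alpha|\ge1\}$ are both forward invariant, so there is no mixing.

For $v=0$ we have $\alpha\equiv0$. On the other hand, $z(\tau)=(e^{k\tau}-1)/k$ with $k=1-i\lambda/\e$, as long as $|z|\le1$. So for every $\e$ there is a time at which $|z|=1$. At that time the action of the mode $\varphi$ equals $1/2$ for $a^\e$ and $0$ for $a^0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p_gen}]
The argument is a standard use of perturbation theory; compare \cite{MS}. Let $\mathcal O_{kl}$ be the set of potentials for which $\lambda_k$ is simple and $\int\varphi_k\mathbf e_l\,dx\ne0$. This set is open. By Albert's theorem \cite{Alb}, potentials with simple spectrum are dense in $C^\infty(T^D)$.

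Let $V$ be such a potential, with real $\varphi_k$, and suppose that $\int\varphi_k\mathbf e_l\,dx=0$. Then $(A-\lambda_k)\psi=\mathbf e_l$ for a smooth real function $\psi\ne0$ orthogonal to $\varphi_k$. Along the family of potentials $V+t\varphi_k\psi$, first order perturbation theory gives
\[
\frac d{dt}\Big|_{t=0}\int\varphi_k(t)\,\mathbf e_l\,dx=-\int\varphi_k^2\psi^2\,dx .
\]
This is non-zero, since by unique continuation $\varphi_k$ does not vanish on any open set. So $\mathcal O_{kl}$ is dense, and $\bigcap_{k,l}\mathcal O_{kl}$ is the required residual set.
\end{proof}

\section{NLS: equations without viscosity}\label{s_nls}

Now let $\sP:\C\to\C$ be a smooth function, and consider
\begin{equation}\label{nls}
\dot u+i\e^{-1}Au=\sP(u)+\sum_{l\ge1}b_l\dot\beta_l(\tau)\mathbf e_l .
\end{equation}
This is \eqref{abs} with $H=H^s$, $\Lambda=A$, $\nu=0$ and $P=\sP$. We assume that the planar vector field $\sP$ has negative divergence:
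\begin{equation}\label{div}
\Re\partial_u\sP\le-c_0<0 .
\end{equation}
This holds for $\sP(u)=-c_0u+if(|u|^2)u$ with any real $f$. We do not know whether \eqref{div} can be dropped from the next theorem.

\begin{theorem}
Let $D/2<s<\bar s$. Suppose that $\sP\in\Lip_m(H^s,H^s)$, that \eqref{div} holds, and that the solutions of \eqref{nls} satisfy Assumption~\ref{a1}.(2) both in $H^s$ and in $H^{\bar s}$. Then under $(\mathrm H_\infty)$ the effective equation is mixing in $H^s$, and \eqref{unifK} holds in $H^s$ for every ball $K$ of $H^{\bar s}$. If \eqref{nls} is dissipative in $H^s$, then $(\mathrm H_N)$ with a sufficiently large finite $N$ is enough.
\end{theorem}

\begin{proof}
Closed balls of $H^{\bar s}$ are admissible. So by Theorem~\ref{t_abs} we only have to verify (A3). Fix $0<\sigma<\min(1,s-D/2)$ and put $\ell=(1+|x|_s+|w|_s)^m$.

i) We need the commutator estimate
\begin{equation}\label{comm}
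\|A^{s/2}(pw)-pA^{s/2}w\|_{L^2}\le C|p|_s|w|_{s-\sigma}.
\end{equation}
The operator $A^{s/2}-(1-\Delta)^{s/2}$ has order at most $s-1$ \cite{See}, and $H^{s-\sigma}$ is an algebra. So we may replace $A$ by $1-\Delta$. Then \eqref{comm} follows from Young's inequality for the Fourier coefficients and the bound
\[
|\lan k\ran^s-\lan j\ran^s|\le C\big(\lan k-j\ran^s+\lan k-j\ran^\sigma\lan j\ran^{s-\sigma}\big),\qquad \lan k\ran=(1+|k|^2)^{1/2}.
\]

ii) Put $x_t=\Phi_{-t}x$, $w_t=\Phi_{-t}w$ and $y_t=A^{s/2}w_t$. Then $\sP(x_t+w_t)-\sP(x_t)=p_tw_t+q_t\bar w_t$, where
\[
p_t=\int_0^1\partial_u\sP(x_t+\theta w_t)\,d\theta,\qquad q_t=\int_0^1\partial_{\bar u}\sP(x_t+\theta w_t)\,d\theta .
\]
Applying the Lipschitz bound for $\sP$ to real and imaginary constant increments, we get $|p_t|_s+|q_t|_s\le C\ell$. By \eqref{comm} and \eqref{div},
\begin{equation}\label{nls1}
\lan R(x+w)-R(x),w\ran\le-c_0|w|_s^2+C\ell|w|_s|w|_{s-\sigma}+\Big|\MM_t\int q_t\bar y_t^{\,2}\,dx\Big| .
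\end{equation}
Here $|w|_{s-\sigma}\le C|\Pi_Nw|_s+N^{-\sigma/2}|w|_s$.

iii) In the last term of \eqref{nls1} replace $y_t$ by $y'_t=(1-\Pi_N)y_t$. The error is at most $C\ell|w|_s|\Pi_Nw|_s$. The $L^1$-valued function $t\mapsto(\bar y'_t)^2$ is a uniform limit of trigonometric polynomials with frequencies greater than $2N$. Take a Schwartz function $k$ with $\int k=1$ and $\operatorname{supp}\hat k\subset[-1,1]$, and put $q_t^N=\int k(\theta)q_{t-\theta/N}\,d\theta$. Then $\MM_t\int q^N_t(\bar y'_t)^2dx=0$, so
\[
\Big|\MM_t\int q_t(\bar y'_t)^2\,dx\Big|\le|w|_s^2\,\sup_t\|q_t-q_t^N\|_{L^\infty}.
\]
The supremum is at most $C\ell$. It tends to zero as $N\to\infty$, uniformly for $(x,w)$ in bounded sets, because $\|x_t-x_{t'}\|_{L^\infty}\le C|t-t'|^{\sigma/2}|x|_s$ and the same holds for $w_t$. Hence it is at most $\delta'_N\ell^2$, where $\delta_N'\to0$.

Finally, $C\ell|w|_s|\Pi_Nw|_s\le N|\Pi_Nw|_s^2+C^2N^{-1}\ell^2|w|_s^2$. So (A3) holds with $c_N=c_0$ and $\delta_N=C(N^{-\sigma/2}+\delta'_N)$.
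\end{proof}

\section{NLW: an unconditional result}\label{s_nlw}

Let $\mathfrak D\subset\R^3$ be a smooth bounded domain, and let $\{\mathfrak e_j\}$ be an orthonormal basis of real Dirichlet eigenfunctions, ordered by their eigenvalues. As in \cite[Section~4]{HK}, consider the Dirichlet problem for
\begin{equation}\label{nlw}
u_{tt}+\e u_t-\Delta u=-\e f(u)+\e h(x)+\sqrt\e\,\partial_t\sum_{j\ge1}b_j\beta_j^R(t)\mathfrak e_j .
\end{equation}
The $\beta^R_j$ are independent real Brownian motions, $\sum b_j^2\le\mathcal B$, and $h\in L^2(\mathfrak D)$. We assume that $f\in C^1$, and that $f$ and its primitive $F$ satisfy
\begin{equation}\label{f}
|f'(u)|\le C(1+|u|^\rho),\qquad \min\{F(u),\,f(u)u-F(u)\}\ge-\kappa u^2-C,
\end{equation}
with $1\le\rho<2$ and $\kappa>0$. The hypotheses of \cite{HK} imply these. For a fixed $\e$ the mixing for equations of this type is studied in \cite{Mar}.

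Let $\Lambda=(-\Delta)^{1/2}$ and $H=H_0^1(\mathfrak D;\C)$, with the norm $|\xi|=\|\Lambda\xi\|_{L^2}$. In the slow time, $\xi=u+i\Lambda^{-1}u_t$ solves \eqref{abs} with $\nu=0$ and
\[
P(\xi)=-i\Im\xi+i\Lambda^{-1}\big(h-f(\Re\xi)\big),\qquad GW=i\Lambda^{-1}\sum b_j\beta_j^R\mathfrak e_j .
\]
Since $-i\Im\xi=\frac12(\bar\xi-\xi)$, the effective equation is
\begin{equation}\label{nlweff}
\dot a=-\tfrac12a+\tilde R(a)+\tfrac1{\sqrt2}\Lambda^{-1}\sum b_j\dot\beta_j\mathfrak e_j,
\end{equation}
where $\tilde R(a)=-i\,\MM_t\,\Phi_t\Lambda^{-1}f(\Re\Phi_{-t}a)$ and the $\beta_j$ are complex Brownian motions.

\begin{theorem}
Under \eqref{f} there is $j_0=j_0(\mathfrak D,f,h,\mathcal B)$ with the following property. If $b_j\ne0$ for $j\le j_0$, then \eqref{nlweff} is mixing in $H$, and \eqref{unifK} holds for every compact set $K\subset H$.
\end{theorem}

In \cite[Theorem~4.4]{HK} all the $b_j$ are positive, $K$ is a ball of a smoother space, and the mixing of \eqref{nlweff} is a hypothesis.

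\begin{proof}
i) By H\"older's inequality and the embeddings $H^1\subset L^6$ and $H^{\rho/2}\subset L^{6/(3-\rho)}$,
\begin{equation}\label{fl}
\|f(\Re(x+w))-f(\Re x)\|_{L^2}\le C(1+|x|+|w|)^\rho\,\|\Lambda^{\rho/2}w\|_{L^2}.
\end{equation}
So $P\in\Lip_3(H,H)$, and the right-hand side of \eqref{fl} also bounds $|\tilde R(x+w)-\tilde R(x)|$. We have $\|\Lambda^{\rho/2}w\|_{L^2}\le C|\Pi_Nw|+N^{\rho/2-1}|w|$. As at the end of Section~\ref{s_nls}, this gives (A3) with $m=3$, $c_N=\frac12$ and $\delta_N=CN^{\rho/2-1}$.

ii) Consider the energy
\[
\cH=|\xi|^2+\e\int uu_t\,dx+2\e\int F(u)\,dx+C_1 .
\]
For large $C_1$ and all small $\e$ we have $1+\frac12|\xi|^2\le\cH\le C(1+|\xi|)^4$. By It\^o's formula the drift of $\cH$ in the slow time equals
\[
-|\xi|^2-\e\int uu_t\,dx-\e\int f(u)u\,dx+\int h(2u_t+\e u)\,dx+\sum b_j^2 .
\]
By \eqref{f} this is at most $C-\frac12\cH$ if $\e$ is small. The quadratic variation of the martingale part grows at a rate at most $C\cH$. As in Example~\ref{e_cubic} we obtain (A1) and the dissipativity, with a constant $\cE$ depending only on $\mathfrak D,f,h$ and $\mathcal B$.

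iii) The same computation with $f=h=b_j=0$ shows that the semigroup of the linear equation $\dot\xi=-i\e^{-1}\Lambda\xi-i\Im\xi$ has norm at most $Ce^{-\tau/2}$. This semigroup commutes with $\Pi_N^\perp=1-\Pi_N$. So by Duhamel's formula
\[
\EE|\Pi_N^\perp\xi(\tau)|\le C\Big(|\Pi_N^\perp\xi(0)|+\sup_{t\ge0}\EE\big\|\Pi_N^\perp\big(h-f(\Re\xi(t))\big)\big\|_{L^2}+\|\Pi_N^\perp G\|_{HS}\Big).
\]
By \eqref{fl} the map $\xi\mapsto f(\Re\xi)$ sends balls of $H$ to precompact subsets of $L^2$, and it has at most cubic growth. In view of \eqref{mom}, the right-hand side tends to zero as $N\to\infty$, uniformly in $\e$ and in $\xi(0)$ from a compact set. Hence every compact set is admissible.

It remains to choose $N$ with $\delta_N\le\delta_*(\cE)$, to put $j_0=\dim_\C\Pi_NH$, and to apply Theorem~\ref{t_abs}.
\end{proof}

\end{document}
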